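\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\sC}{\mathsf C}
\newcommand{\sT}{\mathsf T}

\title[Biharmonic conformal maps on Einstein manifolds]{Biharmonic conformal maps on Einstein manifolds of dimension other than four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baird and Ou reduced the biharmonicity of a conformal map on an Einstein $4$-manifold to an equation of Yamabe-type and obtained proper examples on $S^4$. We treat every other dimension $n\geq 3$. On a closed Einstein manifold the problem is equivalent to a boundary value problem on an interval, and we give a necessary and sufficient condition for its solvability. Each sphere $S^n$, $n\neq4$, carries a finite non-zero number of proper biharmonic conformal metrics up to isometry and scale, and exactly one if $5\le n\le 21$. The only compact rank one symmetric spaces of these dimensions which carry none are $\mathbb CP^5$ and $\R P^n$ with $5\le n\le 21$.
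\end{abstract}

\maketitle

\section{Introduction}

Let $\phi:(M,g)\to(N,h)$ be a smooth map of Riemannian manifolds, with tension field $\tau(\phi)={\rm Tr}\,\nabla d\phi$. The critical points of
$$
\int_M|\tau(\phi)|^2\,dv_g
$$
are the \emph{biharmonic} maps, and those with $\tau(\phi)\not\equiv0$ are said to be \emph{proper}. In this article $M$ and $N$ are connected, of the same dimension $n\ge3$, and $\phi$ is conformal: $\phi^*h=\lambda^2g$ with $\lambda>0$. Biharmonicity is then a condition on $\lambda$ alone, an overdetermined third order system \cite{Ba,BFO}. When it holds one calls $\lambda^2g$ a biharmonic metric. It is proper exactly when $\lambda$ is non-constant.

Suppose that $\Ric=ag$. For $n=4$, Baird and Ou \cite{BO} integrated the system to
\begin{equation}\label{BO}
\Delta\lambda-a\lambda=A\lambda^3,\qquad A\ \text{constant},
\end{equation}
where $\Delta=\dv\nabla$. With the help of a theorem of V\'etois and Wang \cite{VW}, they deduced that $S^4$ has infinitely many proper biharmonic conformal metrics.

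For $n\neq4$ the known results are local or negative. Following work of Baird and Kamissoko \cite{BK} on deformations of the domain metric, Balmu\c s \cite{Ba} and Baird, Fardoun and Ouakkas \cite{BFO} showed that $\lambda$ is isoparametric away from its critical points, where it is governed by an ordinary differential equation. There are no proper examples between space forms \cite{MOR,Ou2}. Nor are there any on closed Einstein manifolds with $a<0$, $n\ge6$ or with $a=0$, $n>6$; see \cite[\S2]{Ou1}. Baird and Ou point out \cite[Remark 2]{BO} that no global example had been found on $S^n$ for any $n\ne4$. To our knowledge this has remained so, for spheres and for all other closed Einstein manifolds.

We give the counterpart of the theorem of Baird and Ou in all dimensions $n\ne4$. On a closed Einstein manifold, the role of \eqref{BO} is taken by a singular boundary value problem along a globally defined isoparametric family (Theorem \ref{reduction}). Our main result, Theorem \ref{main}, says when this problem can be solved. In dimension $3$ the manifold must be $S^3$ or $\R P^3$, and both occur. In dimension $n\ge5$, it is necessary and sufficient that a differential inequality have a non-zero solution. This holds, for instance, if the first eigenvalue of the family is less than $2a$, a condition which is also necessary when $n=10$. We apply the criterion to obtain the following (Theorems \ref{spheres} and \ref{cross}).

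\medskip

\noindent\emph{Let $n\geq 3$, $n\ne4$. Up to isometry and scale, the number of proper biharmonic conformal metrics on $S^n$ is finite and positive. It is one for $5\le n\le21$, at least two for $n\ge22$, and tends to infinity with $n$. A compact rank one symmetric space of dimension $n$ carries such a metric if and only if it is neither $\mathbb CP^5$ nor one of $\R P^5,\dots,\R P^{21}$.}

\medskip

So it is the infinite number of solutions which singles out $S^4$. Behind this lies a compactness theorem valid on \emph{every} closed Riemannian manifold of dimension $n\ne4$ (Theorem \ref{compact}). We derive it from a Liouville theorem, which also excludes proper examples on complete Einstein manifolds with $a\le0$ and $n\ge5$ (Theorem \ref{liouville}).

The tools are shooting, subsolutions, and divergence identities in the manner of Gidas and Spruck \cite{GS}. For the use of isoparametric families to solve the Yamabe equation itself, see Henry and Petean \cite{HP}.

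\section{Biharmonic conformal maps and isoparametric families}

We put $f=\ln\lambda$ throughout, and start from the following characterization.

\begin{theorem}[\cite{Ba,BFO}]
A conformal map $\phi:(M^n,g)\to(N^n,h)$ with $\phi^*h=e^{2f}g$, $n\ge3$, is biharmonic if and only if
\begin{equation}\label{eq}
\nabla\Delta f+\tfrac{6-n}{2}\nabla|\nabla f|^2-\big(2\Delta f+(n-2)|\nabla f|^2\big)\nabla f+2\Ric(\nabla f)=0 .
\end{equation}
\end{theorem}

Every solution is realized by the identity map $(M,g)\to(M,e^{2f}g)$. In terms of $w=\Delta f+\frac{6-n}2|\nabla f|^2$, the equation reads
\begin{equation}\label{w}
\nabla w=2\big(w+(n-4)|\nabla f|^2\big)\nabla f-2\Ric(\nabla f),
\end{equation}
and if $\Ric=ag$ it becomes
\begin{equation}\label{ein}
d\big(e^{-2f}(w-a)\big)=2(n-4)e^{-2f}|\nabla f|^2\,df .
\end{equation}
For $n=4$ we have $w=\Delta\lambda/\lambda$, and \eqref{ein} is \eqref{BO}. In the other dimensions, the local observation of \cite{Ba,BFO} propagates as follows.

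\begin{lemma}\label{parallel}
Let $f$ be a non-constant solution of \eqref{eq} on a complete Einstein manifold of dimension $n\ne4$. Let $\Sigma$ be a component of a regular level set, with unit normal $\nu=\nabla f/|\nabla f|$, and put $\Psi_t(x)=\exp_x(t\nu)$. Then for every $t\in\R$ the function $f\circ\Psi_t$ and the Jacobian $\rho=\det d\Psi_t$, computed in parallel frames, are constant on $\Sigma$.
\end{lemma}

\begin{proof}
Equation \eqref{ein} gives $dw\wedge df=0$, and its exterior derivative gives $d|\nabla f|^2\wedge df=0$. Near a point of $\Sigma$, both $|\nabla f|$ and $\Delta f$ are therefore functions of $f$, so the level sets are parallel and have constant mean curvature. This proves the assertion on an open subset of $\Sigma\times\R$. An Einstein metric is real-analytic in harmonic coordinates \cite[Theorem 5.26]{Be}. So is $f$, by \cite{Mo}, because the divergence of \eqref{eq} is an analytic elliptic equation with principal part $\Delta^2f$. The lemma follows by analytic continuation.
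\end{proof}

The sets $\Psi_t(\Sigma)$ cover $M$, since every point has a nearest point on $\Sigma$.

By an \emph{isoparametric family} on a closed manifold we shall mean the level sets of $t=d(P_0,\cdot)$ in the following situation (compare Wang \cite{Wa}). There are two disjoint closed submanifolds $P_0,P_1$ with connected unit normal bundles, such that $d(P_1,\cdot)=L-t$ for a constant $L$. The normal exponential map of each takes the open disc bundle of radius $L$ diffeomorphically onto the complement of the other. Finally, $\Delta t=H(t)$ for $0<t<L$. We write $m_i+1$ for the codimension of $P_i$; a one-sided hypersurface, with $m_i=0$, is allowed. The distance spheres about a point of a compact rank one symmetric space are an example.

The Jacobian of the normal exponential map of $P_0$ is a smooth radial function, so $H_0=H-m_0/t$ extends smoothly as an odd function across $t=0$. If $\Ric=ag$ and $S$ is the shape operator of the leaves, then
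\begin{equation}\label{riccati}
\dot H=-|S|^2-a,\qquad |S|^2\ge H^2/(n-1).
\end{equation}
Call a function $y$ on $[0,L]$ \emph{regular} if it extends smoothly as an odd function about each endpoint. Equivalently, $y=\dot f$ for a function $f(t)$ which is smooth on $M$. For such $f$ the left side of \eqref{eq} is $\cE[y]\nabla t$, where
\begin{equation}\label{E}
\cE[y]=\ddot y+\big(H-(n-4)y\big)\dot y-Vy,\qquad V=|S|^2-a+2Hy+(n-2)y^2 .
\end{equation}
This operator appears in \cite{Ba}. Exchanging $P_0$ and $P_1$ replaces $H(t)$ and $y(t)$ by $-H(L-t)$ and $-y(L-t)$.

\begin{theorem}\label{reduction}
Let $(M^n,g)$ be closed with $\Ric=ag$, $a>0$ and $n\neq4$. A conformal map on $M$ is proper biharmonic if and only if $\lambda$ is a function of the parameter $t$ of an isoparametric family and $y=\dot\lambda/\lambda$ is a non-zero regular solution of $\cE[y]=0$.
\end{theorem}

\begin{proof}
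We have only to construct the family from a non-constant solution $f$. Suppose first that $M$ is simply connected, and apply Lemma \ref{parallel}. As $\dot\rho/\rho$ satisfies \eqref{riccati} with $a>0$, the function $\rho(t)$ has first zeros $t_-<0<t_+$. The multiplicity of a focal point is the order of vanishing of the Jacobian. Hence $\Psi_{t_\pm}$ has constant rank $n-1-m_\pm$ on $\Sigma$, with $m_\pm\ge1$.

The components of the fibres of $\Psi_{t_\pm}$ foliate $\Sigma$ by compact leaves. These have trivial holonomy, because $\Psi_{t_\pm}$ is injective on small transversals. By Reeb stability the leaf space is a closed manifold $P_\pm$, immersed in $M$. The map $x\mapsto\mp\partial_t\Psi_t(x)|_{t=t_\pm}$ takes $\Sigma$ into the unit normal bundle of $P_\pm$, which is connected and of dimension $n-1$. It is an injective immersion, since the geodesic flow acts by diffeomorphisms, and so it is a diffeomorphism.

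We may therefore glue the open normal disc bundles of $P_-$ and $P_+$, of radius $L=t_+-t_-$, along $\Sigma\times(t_-,t_+)$ to form a closed manifold $\widehat M$. The normal exponential maps define a map $\widehat M\to M$. It is a local diffeomorphism along the zero sections, and elsewhere because $\rho\ne0$. It is thus a covering, hence a diffeomorphism, and we have the required family.

In general we apply this to the universal cover, which is closed by Myers' theorem. As $f$ is a non-constant analytic function of $t$, the leaves are the components of the level sets of $f$. The deck group therefore permutes them and acts isometrically on $[0,L]$. If this action is trivial, the family descends. If not, it descends to a family of length $L/2$, whose second end is the one-sided image of the middle leaf.
\end{proof}

To solve $\cE[y]=0$ near $t=0$, put $y=tv$. Then
\begin{equation}\label{v}
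\begin{split}
\cE[y]/t={}&\ddot v+\frac{m_0+2}{t}\dot v+\big(H_0-(n-4)tv\big)\dot v+\Big(\dot H_0+\frac{H_0}t+2a\Big)v\\
&-(n-4+2m_0+2tH_0)v^2-(n-2)t^2v^3 .
\end{split}
\end{equation}
This is the radial form of a semilinear elliptic operator with smooth coefficients on a ball in $\R^{m_0+3}$. The usual contraction argument gives, for each $s\in\R$, a unique solution with $v(0)=s$, $\dot v(0)=0$. It is smooth and even. In $C^1$ on compact subsets of its maximal interval, it depends analytically on $s$ and continuously on the coefficients. We write $y_s=tv$, so that $\dot y_s(0)=s$. Since $\cE[y]=0$ is linear in $\dot y$, a solution can be continued within $(0,L)$ for as long as it remains bounded.

We shall mostly work with $z_s=-y_{-s}$, $s>0$, which solves
\begin{equation}\label{z}
\ddot z+\big(H+(n-4)z\big)\dot z=\big(|S|^2-a-2Hz+(n-2)z^2\big)z .
\end{equation}

\section{Liouville theorems and compactness}

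We begin with an obstruction which needs no Einstein hypothesis.

\begin{proposition}\label{nonpos}
On a closed manifold of dimension $n\ge4$ with $\Ric\le0$, every solution of \eqref{eq} is constant.
\end{proposition}

\begin{proof}
From \eqref{w},
$$
\dv\big(\lambda^{1-n/2}w\nabla f\big)=\lambda^{1-n/2}\big(w^2+2(n-4)|\nabla f|^4-2\Ric(\nabla f,\nabla f)\big).
$$
Integration gives $\nabla f=0$ if $n\geq5$, and $\Delta\lambda=\lambda w=0$ if $n=4$.
\end{proof}

\begin{remark}
Consequently the existence statement of \cite[Corollary 4.1]{BO}, for closed Einstein $4$-manifolds with $a<0$, cannot hold. Indeed \eqref{BO} with $a<0$ and $A=-1$ would give $\Delta\lambda<0$ everywhere. The theorem of Aubin used there requires $-\Delta+a$ to be coercive. Equation \eqref{BO} and its application to $S^4$ are unaffected.
\end{remark}

\begin{theorem}\label{liouville}
On a complete Einstein manifold with $a\le0$ and $n\ge5$, every solution of \eqref{eq} is constant.
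\end{theorem}

\begin{proof}
Let $\sigma=|\nabla f|$. Where $\sigma>0$, put $f_{11}=\langle\nabla\sigma,\nabla f\rangle/\sigma$ and $D=\Delta f-f_{11}$, so that $|\nabla^2f|^2\ge|\nabla\sigma|^2+D^2/(n-1)$. Bochner's formula and \eqref{eq} give
$$
\sigma\Delta\sigma\ge\frac{D^2}{n-1}+2D\sigma^2+(n-4)f_{11}\sigma^2+(n-2)\sigma^4-a\sigma^2 .
$$
Set $\Xi=\nabla\sigma-\sigma\nabla f$. The field $Y=\sigma^{n-2}\Xi$ is $C^1$ on $M$, and both $Y$ and $\dv Y$ vanish where $\sigma=0$. We have $\dv(\sigma^{n-1}\nabla f)=\sigma^{n-1}(D+nf_{11})$ and $D^2/(n-1)+D\sigma^2\ge-\frac{n-1}4\sigma^4$. Hence
\begin{align*}
\sigma^{3-n}\dv Y+a\sigma^2&\ge(n-2)|\nabla\sigma|^2-4f_{11}\sigma^2+\tfrac{3n-7}4\sigma^4\\
&=(n-2)|\Xi|^2+2(n-4)\sigma\langle\Xi,\nabla f\rangle+\tfrac{7n-31}4\sigma^4 .
\end{align*}
For $n\ge5$ we have $(3n-7)(7n-31)-16(n-4)^2=5n^2-14n-39>0$. The last line is therefore at least $\kappa|\Xi|^2+\varepsilon\sigma^4$, for some $\kappa>(n-1)/4$ and $\varepsilon>0$. Multiply by $\sigma^{n-3}\eta^2$, with $\eta$ Lipschitz of compact support, integrate by parts and absorb the term in $\Xi$:
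\begin{equation}\label{cacc}
\int_M(\varepsilon\sigma^2-a)\sigma^{n-1}\eta^2\le\frac1\kappa\int_M\sigma^{n-1}|\nabla\eta|^2 .
\end{equation}
With $\eta=\chi^{(n+1)/2}$, H\"older's inequality gives $\int(\sigma\chi)^{n+1}\le C\int|\nabla\chi|^{n+1}$.

If $a=0$, Bishop's inequality now yields $\int_{B_R}\sigma^{n+1}\le C/R$, so $\sigma=0$. If $a<0$, normalize $a=1-n$. In the same way $\int_{B_R}(\sigma^{n+1}+\sigma^{n-1})\le Ce^{(n-1)R}$. By approximation, \eqref{cacc} then holds for $\eta=e^{-\theta d(x_0,\cdot)}$ whenever $\theta>(n-1)/2$. As $\kappa>(n-1)/4$, we may also require $\theta^2/\kappa\le n-1$, and again $\sigma=0$.
\end{proof}

\begin{example}
The restriction $n\ge5$ is needed. On $\R^4$, the function $\lambda=2/(1+|x|^2)$ solves \eqref{BO}. On hyperbolic $3$-space, with metric $dx^2/x_3^2$, the function $f=2\ln x_3$ has $|\nabla f|^2=4$ and $\Delta f=-4$, and so solves \eqref{eq}.
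\end{example}

Next consider the tubes about a linear subspace of codimension $m+1$ in $\R^n$, for which $H=m/t$, $|S|^2=m/t^2$ and $a=0$. Let $Z=z_1$ be the corresponding solution of \eqref{z}, on its maximal interval. By scaling, $z_s(t)=\sqrt s\,Z(\sqrt s\,t)$ in this model.

\begin{lemma}\label{flat}
{\rm(i)} If $n\ge5$ and $0\le m\le n-1$, then $Z$ is positive for $t>0$ and unbounded.

{\rm(ii)} If $n=3$ and $m=2$, then $Z$ changes sign on $t>0$.
\end{lemma}

\begin{proof}
(i) Let $Q=\dot Z+Z^2$, so that $Q(0)=1$. As long as $Q>0$, the function $Z\exp\int_0^tZ$ increases. At a first zero of $Q$ we would thus have $Z>0$ and, by \eqref{z},
$$
\dot Q=Z\big(|S|^2-HZ+(2n-8)Z^2\big)\ge\tfrac{7n-31}4Z^3>0,
$$
which is absurd. So $Z>0$. If $Z$ were bounded, it would exist for all $t$ and define a non-constant solution of \eqref{eq} on $\R^n$, contrary to Theorem \ref{liouville}.

(ii) Zeros of $Z$ are simple, so suppose that $Z>0$ for $t>0$. Put $b=tZ$ and let primes denote derivatives with respect to $\ln t$. Then
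$$
b''=(1+b)b'+F(b),\qquad F(b)=b(b^2-5b+2),
$$
and $b,b'=O(t^2)$ as $t\to0$. The function $Q=b'-2b+b^2/2$ satisfies $Q'=(2b-1)Q-b^2/2$. Thus $tQ\exp(-2\int_0^tZ)$ decreases from $0$, so $Q<0$. It follows that $b<4$ and $b'<2$, and that $Z$ exists for all $t$. Also $b'\ge-\max_{[0,4]}|F|$, for otherwise $b''$ would stay negative and $b$ would reach $0$.

The orbit $(b,b')$ is therefore bounded. The energy $\frac12b'^2-\int_0^bF$ starts from $0$ and has derivative $(1+b)b'^2$. By LaSalle's principle, the orbit accumulates at an equilibrium of positive energy with $0\le b\le4$. But the only equilibria in this range are $b=0$ and $b=(5-\sqrt{17})/2$, and neither has positive energy.
\end{proof}

\begin{lemma}\label{Rn}
If $n\ne4$, there is no solution of \eqref{eq} on $\R^n$ for which $|\nabla f|$ attains a positive maximum.
\end{lemma}

\begin{proof}
By Theorem \ref{liouville} we may take $n=3$. By Lemma \ref{parallel} and the classification of isoparametric surfaces \cite[Chapter 3]{CR}, $f$ is a function of the signed distance $t$ to a plane ($m=0$), or of the distance $t$ to a line ($m=1$) or a point ($m=2$). Let $y=\dot f$.

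For $m\le1$ we have $V=(H+y)^2\geq0$, so the strong maximum principle makes $y$ a non-zero constant. This contradicts $\cE[y]=0$.

For $m=2$ we have $y=y_s$ with $s\ne0$. There is $t_1>0$ at which $y>0$ and $\dot y>0$: this is clear if $s>0$, and follows from Lemma \ref{flat}(ii) if $s<0$. Then $\dot y$ remains positive, since $\ddot y=Vy>0$ at a first zero. As $y$ is bounded, we get $\ddot y+C\dot y\ge y(t_1)^3$ on $[t_1,\infty)$. Integration gives $\dot y\to\infty$, a contradiction.
\end{proof}

\begin{theorem}\label{compact}
On any closed Riemannian manifold of dimension $n\geq3$, $n\ne4$, the solutions of \eqref{eq} with $\int_Mf=0$ form a compact subset of $C^\infty(M)$.
\end{theorem}

\begin{proof}
For $X=\nabla f$, equation \eqref{eq} has the schematic form
$$
{\rm Tr}\,\nabla^2X=X*\nabla X+X*X*X+\Ric*X .
$$
When $X$ is bounded, this is a linear system with bounded coefficients, and interior $W^{2,p}$ and Schauder estimates bound all derivatives of $X$. So it suffices to bound $|\nabla f|$.

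Suppose that $\Lambda_j=\max|\nabla f_j|=|\nabla f_j|(x_j)\to\infty$. The functions $f_j-f_j(x_j)$ also solve \eqref{eq} for the metrics $\Lambda_j^2g$, with gradient of length at most $1$. In normal coordinates at $x_j$, a subsequence converges smoothly on compact sets to a solution on $\R^n$ with $|\nabla f|\le1=|\nabla f|(0)$. This contradicts Lemma \ref{Rn}.
\end{proof}

\section{Existence of biharmonic metrics on closed Einstein manifolds}

\begin{theorem}\label{main}
Let $(M^n,g)$ be a closed Einstein manifold with $\Ric=ag$ and $n\ge3$, $n\ne4$.

{\rm(i)} If $n=3$, there is a proper biharmonic conformal map on $M$ if and only if $M$ is a round $S^3$ or $\R P^3$.

{\rm(ii)} If $n\ge5$, there is one if and only if $a>0$ and, for some isoparametric family, there is a regular function $y\not\equiv0$ with
\begin{equation}\label{sub}
y\,\cE[y]\ge0 .
\end{equation}
In this case $\lambda$ can be taken to be a function of $t$ with $\dot\lambda\ne0$ on $(0,L)$.

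{\rm(iii)} For each isoparametric family, $\cE[y]=0$ has only finitely many regular solutions.
\end{theorem}

\begin{proof}
We first record two facts about $z_s$ when $a>0$. The function $s^{-1/2}z_s(s^{-1/2}t)$ solves \eqref{z} with $H_0(t)$ and $a$ replaced by $s^{-1/2}H_0(s^{-1/2}t)$ and $a/s$. Hence
\begin{equation}\label{limit}
\frac{z_s(t/\sqrt s)}{\sqrt s\,t}\longrightarrow\frac{Z(t)}t\qquad(s\to\infty)
\end{equation}
in $C^1$ on compact subsets of the domain of $Z$, where $m=m_0$. Secondly, $H$ decreases, by \eqref{riccati}. So for any $\delta>0$, a solution of \eqref{z} satisfies
\begin{equation}\label{max}
(n-2)z^2\le a+2H(\delta)z\quad\text{at each positive local maximum in }[\delta,L).
\end{equation}

\medskip
\noindent\emph{The case $n\geq5$.} Necessity follows from Proposition \ref{nonpos} and Theorem \ref{reduction}. Conversely, let $y$ satisfy \eqref{sub}. After exchanging $P_0$ and $P_1$ if necessary, $\zeta=\max(-y,0)$ is not identically zero. Note that $\zeta\le C\min(t,L-t)$. Let $\cA$ be the set of $s>0$ such that $z_s<\zeta$ at some point of the domain of $z_s$ in $(0,L)$. This set is open. It contains all small $s$, because $z_s\to0$ on compact subsets of $[0,L)$ as $s\to0$.

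We claim that $\cA$ is bounded. By Lemma \ref{flat}(i), there is $t_0$ with $\dot Z(t_0)>0$ and $(n-2)Z(t_0)>2m_0/t_0$. Put $t_1=t_0/\sqrt s$. By \eqref{limit}, for large $s$ we have $z_s\ge cst$ on $[0,t_1]$, with $c>0$ independent of $s$, and at $t_1$
$$
\dot z_s>0,\qquad z_s\big((n-2)z_s-2H\big)>a .
$$
The second inequality persists while $z_s$ increases, and it gives $\ddot z_s>0$ at a first zero of $\dot z_s$. So $z_s$ increases on the rest of its domain, where $z_s\ge ct_0\sqrt s$. Thus $s\notin\cA$ for large $s$.

Let $s_*=\sup\cA$, and let $z_*=z_{s_*}$ have maximal interval $[0,T_*)$, $T_*\le L$. As $s_*\notin\cA$, we have $z_*\ge\zeta\geq0$. Also $z_*/t>0$ on $[0,T_*)$, since $z_*$ has no double zero.

Suppose that $(z_*+y)/t$ vanishes at a point of $[0,T_*)$. Near that point $y/t<0$, so $\cE[y]\le0=\cE[-z_*]$. By \eqref{v}, $(z_*+y)/t$ is there a non-negative supersolution of a linear elliptic equation on an open subset of $\R^{m_0+3}$. By the strong maximum principle its zero set is open. Hence $y=-z_*$ is itself the required solution.

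Otherwise $z_*/t>\zeta/t$ on $[0,T_*)$. Take $s_j\in\cA$ with $s_j\to s_*$. For large $j$ there is a first point $T_j\in(0,L)$ at which $z_{s_j}=\zeta$, and $\liminf T_j\ge T_*$. The functions $z_{s_j}$ are uniformly bounded on a fixed interval $[0,\delta]$ and at $T_j$, hence on $[0,T_j]$ by \eqref{max}. So $z_*$ is bounded, $T_*=L$ and $T_j\to L$.

It remains to prove regularity at $L$. Put $r=L-t$. The functions $v_j=z_{s_j}/r$ make the right side of \eqref{v} vanish, when this is written for the reversed family. Since $n-4+2m_1\ge1$, there is $r_0>0$ such that their positive local maxima in $r\le r_0$ are uniformly bounded. They are also uniformly bounded at $r=r_0$ and at $r=L-T_j$. Thus $v=z_*/r$ is bounded on $(0,r_0]$, and \eqref{v} reads
$$
v_{rr}+\Big(\frac{m_1+2}r+O(1)\Big)v_r=O(1).
$$
With an integrating factor $I$ comparable to $r^{m_1+2}$, we see that $Iv_r$ has a limit as $r\to0$. The limit is zero because $v$ is bounded. Hence $v_r=O(r)$, and $v$ is one of the smooth even solutions described after \eqref{v}. So $-z_*$ is a regular solution without zeros in $(0,L)$. This proves (ii).

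\medskip
\noindent\emph{The case $n=3$.} Now $M$ has constant curvature. Lift a non-constant solution to the universal cover. Lemma \ref{Rn} excludes $a=0$. If $a<0$, then by Lemma \ref{parallel} and Cartan's classification \cite[Chapter 3]{CR}, the components of the level sets are parallel horospheres, or the surfaces parallel to a point, a geodesic or a plane. The deck group preserves this family, which is impossible for a cocompact group.

On $S^3$ the family consists of concentric spheres or of Clifford tori. For the tori, $H=2\cot2t$ and $V=(H+y)^2$, so $y=0$ by the maximum principle. For the spheres, the deck group acts freely on the two poles, so that $M$ is $S^3$ or $\R P^3$.

To construct a solution on both, take $H=2\cot t$ and $a=2$, and let $\cA$ be the set of $s>0$ for which $z_s$ has a zero in $(0,\pi/2)$. It is open, and it contains all large $s$ by \eqref{limit} and Lemma \ref{flat}(ii). As $s\to0$, $z_s/s$ tends in $C^1[0,\pi/2]$ to the solution of
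$$
\tfrac{d}{dt}(\dot z+Hz)+4z=0,\qquad z(0)=0,\quad\dot z(0)=1 .
$$
This is positive on $(0,\pi/2]$, by Sturm comparison with $\sin t\cos t$, which solves the same equation with $8$ in place of $4$. Hence $s_*=\inf\cA$ is positive and is not in $\cA$.

Take $s_j\in\cA$ tending to $s_*$, and let $T_j$ be the first positive zero of $z_{s_j}$. As before, \eqref{max} bounds $z_{s_j}$ uniformly on $[0,T_j]$. Thus $z_{s_*}$ extends across $\pi/2$, $T_j\to\pi/2$ and $z_{s_*}(\pi/2)=0$. By uniqueness for the initial value problem, $z_{s_*}$ is odd about $\pi/2$. It defines a non-constant solution on $S^3$ which is invariant under the antipodal map.

\medskip
\noindent\emph{Finiteness.} Let $\Gamma_0(s)=(y_s,\dot y_s)(L/2)$, wherever this is defined, and define $\Gamma_1(s')$ likewise from the solutions which are regular at $L$. These are analytic immersions into $\R^2$, because $\partial_sy_s$ is a non-zero solution of the linearized equation. Regular solutions correspond to pairs with $\Gamma_0(s)=\Gamma_1(s')$. By Theorem \ref{compact} these pairs form a compact set, which projects homeomorphically onto a set $K$ of values of $s$. Near each of its points, $K$ is the zero set of an analytic function, namely a local equation for the arc $\Gamma_1$ composed with $\Gamma_0$. The set of accumulation points of $K$ is therefore open in $\R$. Being compact, it is empty.
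\end{proof}

Given an isoparametric family, let $\mu$ be the first non-zero eigenvalue of $-\Delta$ on functions of $t$. By Sturm--Liouville theory it is simple, and its eigenfunction $\varphi$ has $\dot\varphi\ne0$ on $(0,L)$ and $\ddot\varphi\ne0$ at the endpoints.

\begin{corollary}\label{spectral}
Let $M$ be a closed Einstein manifold with $a>0$ and $n\ge5$. It carries a proper biharmonic conformal metric if it has an isoparametric family with
$$
\mu<2a,\qquad\text{or with}\qquad\mu=2a\quad\text{and}\quad(n-10)\int_M\varphi^3\ne0 .
$$
If $n=10$, it carries one if and only if it has an isoparametric family with $\mu<2a$.
\end{corollary}

\begin{proof}
Every regular function is $O(|\dot\varphi|)$. Put $\chi=\frac{6-n}2\dot\varphi^2+\mu\varphi^2$. For a smooth function $\psi(t)$ on $M$ and $y=\varepsilon\dot\varphi+\varepsilon^2\dot\psi$, equation \eqref{eq} gives
$$
\cE[y]=\varepsilon(2a-\mu)\dot\varphi+\varepsilon^2\tfrac d{dt}(\Delta\psi+2a\psi+\chi)+O(\varepsilon^3)\dot\varphi .
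$$
If $\mu<2a$, then \eqref{sub} holds with $\psi=0$ and $\varepsilon$ small. If $\mu=2a$, we can solve $\Delta\psi+2a\psi+\chi=c\varphi$, where
$$
c\int_M\varphi^2=\int_M\chi\varphi=\frac{(10-n)\mu}4\int_M\varphi^3 .
$$
Then $y\,\cE[y]=\varepsilon^3(c+O(\varepsilon))\dot\varphi^2$, and we take $\varepsilon$ small with the sign of $c$.

For $n=10$, pairing \eqref{eq} with $\nabla f$ and integrating gives
$$
\int_M\big((\Delta f)^2+8|\nabla f|^4\big)=2a\int_M|\nabla f|^2 .
$$
A non-constant solution is a function of $t$ for some family, by Theorem \ref{reduction}. So $\int(\Delta f)^2\ge\mu\int|\nabla f|^2$, and $\mu<2a$.
\end{proof}

\begin{example}
On a closed Einstein product $S^k\times M'$, the tubes about $\{{\rm pt}\}\times M'$ have $\mu=ka/(k-1)$. So the product carries a proper biharmonic conformal metric whenever $k\ge3$ and $\dim M'\ge2$.
\end{example}

\section{Biharmonic metrics on spheres and projective spaces}

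Let $\mathcal N(n)$ be the number of non-constant functions $\lambda$ on the unit sphere $S^n$ for which $\lambda^2g$ is biharmonic, counted up to isometries of $S^n$ and constant factors. By \cite{BO,VW}, $\mathcal N(4)=\infty$.

We recall the results of Cartan and M\"unzner \cite[Chapter 3]{CR}, \cite{Mu}. The leaves of an isoparametric family on $S^n$ have a constant number $\ell$ of distinct principal curvatures, and
$$
H=\tfrac\ell2\big(m_0\cot\tfrac{\ell t}2-m_1\tan\tfrac{\ell t}2\big),\qquad\ell(m_0+m_1)=2(n-1),
$$
with $m_0=m_1$ if $\ell$ is odd. For $\ell=1$ the leaves are concentric spheres. For $\ell=2$ they are congruent to $S^p(\sin t)\times S^q(\cos t)$, with $p+q=n-1$. Here $a=n-1$.

\begin{lemma}\label{ell3}
If $\ell\ge3$, the only regular solution of $\cE[y]=0$ is $y=0$.
\end{lemma}

\begin{proof}
The Cauchy--Schwarz inequality gives $-\dot H\ge\frac\ell2\big(n-1+\frac{H^2}{n-1}\big)$. For $\ell=3$ we have $H=(n-1)\cot3t$, and $-\dot H=3\big(n-1+\frac{H^2}{n-1}\big)$. So for all $\ell\ge3$,
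$$
|S|^2-a=-\dot H-2(n-1)\ge\frac{2H^2}{n-1}\ge\frac{H^2}{n-2}.
$$
Thus $V\ge0$, and the maximum principle applies.
\end{proof}

\begin{lemma}\label{unique}
If $\ell=1$ and $n\ge5$, exactly one regular solution of $\cE[y]=0$ is positive on $(0,\pi)$.
\end{lemma}

\begin{proof}
Since $\mu=n<2a$, existence follows from Theorem \ref{main}(ii) and the proof of Corollary \ref{spectral}, after exchanging the poles if necessary.

Write such a solution as $y=\sin t/\xi(x)$, with $x=-\cos t$. Then $\xi$ is smooth and positive on $[-1,1]$, and $\cE[y]=0$ becomes
\begin{equation}\label{xi}
(1-x^2)\Big(\xi''+\frac{(1-\xi')(2\xi'+n-2)}\xi\Big)=(n+2)x\xi'+(n-2)(\xi+3x).
\end{equation}
We claim that $1-n/2\le\xi'\le1$. For $c\in\{1,1-n/2\}$ put $R_c=(n+2)cx+(n-2)(\xi+3x)$. By \eqref{xi}, $R_c=(1-x^2)\xi''$ wherever $\xi'=c$, and $R_c=\mp(n+2)(\xi'-c)$ at $x=\pm1$.

If $(x_1,x_2)$ is a component of $\{\xi'>1\}$ in $(-1,1)$, it follows that $R_1(x_1)\ge0\ge R_1(x_2)$. But $R_1'>0$ on this interval. If it is a component of $\{\xi'<c\}$, with $c=1-n/2$, then $R_c(x_1)\le0\le R_c(x_2)$. But there $R_c'<(n-2)(3-n)<0$. The claim follows.

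Now let $\xi_1,\xi_2$ be two solutions, and suppose that $\xi_1-\xi_2$ has a positive maximum at $x$. There $x(\xi_1'-\xi_2')\ge0$, so the right side of \eqref{xi} is strictly larger for $\xi_1$. The left side is not. Indeed it vanishes if $x=\pm1$, while at an interior point $\xi_1'=\xi_2'$, $\xi_1''\le\xi_2''$, and the numerator of the fraction is non-negative by the claim. Hence $\xi_1\le\xi_2$, and equality follows by symmetry.
\end{proof}

We now write $\sC=\cot t$ and $\sT=\tan t$, and consider on $[0,\pi/2]$ the operator $\cE$ with
\begin{equation}\label{pq}
H=p\sC-q\sT,\qquad|S|^2=p\sC^2+q\sT^2,\qquad a=p+q=n-1,
\end{equation}
for integers $p,q\ge0$. This covers $\ell=2$. For $q=0$ it describes the concentric spheres in a hemisphere or in $\R P^n$.

\begin{lemma}\label{low}
Assume \eqref{pq}, with $5\le n\le21$. If $y$ is smooth on $[t_1,t_2]\subseteq[0,\pi/2]$, solves $\cE[y]=0$ and vanishes at both endpoints, then $y=0$.
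\end{lemma}

\begin{proof}
If not, then on passing to a subinterval and exchanging $p$ and $q$ if necessary, we may suppose that $y>0$ on $(t_1,t_2)$. Let $\dot\lambda=y\lambda$, $\lambda>0$. For constants $\alpha>-p$, $\beta>-q$ and $\gamma$, put
$$
\omega=(\sin t)^{p+\alpha}(\cos t)^{q+\beta}\lambda^{2\gamma+4-n},\qquad U=\alpha\sC-\beta\sT .
$$
Differentiation gives the identity
\begin{equation}\label{identity}
\tfrac d{dt}\big(\omega(\dot y-Uy-\gamma y^2)\big)=\omega\big(\cE[y]+\Phi y\big),
\end{equation}
where
\begin{align*}
\Phi={}&V-\dot U-(U+\gamma y)\big(H+U+(2\gamma+4-n)y\big)\\
={}&(\sC-\sT-U)(H+U)+2(\alpha+\beta)+\big((2-\gamma)H+(n-4-3\gamma)U\big)y\\
&+(1+\gamma)(n-2-2\gamma)y^2 .
\end{align*}
The function differentiated in \eqref{identity} is non-negative at $t_1$ and non-positive at $t_2$; at an endpoint equal to $0$ or $\pi/2$, it vanishes with $\omega$. So we have a contradiction as soon as $\Phi>0$ for $y>0$.

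Take $\alpha=1-\varepsilon p$, $\beta=1-\varepsilon q$ and $\gamma=(n-4)/3$, with $0<\varepsilon<1$. Then $U=\sC-\sT-\varepsilon H$. We have $H(\sC-\sT)=|S|^2-a$ and $a|S|^2=H^2+pq(\sC+\sT)^2\ge H^2+4pq$. Therefore
\begin{equation}\label{Phi}
\begin{split}
\Phi\ge{}&\Big[\varepsilon\Big(1-\varepsilon+\frac1a\Big)H^2+\frac{10-n}3Hy+\frac{a(n+2)}9y^2\Big]\\
&+\Big[4-3\varepsilon a+\frac{4\varepsilon pq}a\Big].
\end{split}
\end{equation}
For $\varepsilon=4/(3a)$ the second bracket is non-negative, and the first is positive definite provided that
$$
16(3n-4)(n+2)>9(n-1)(n-10)^2 .
$$
For $n\ge5$ this follows from $44(n+2)>9(n-10)^2$, which holds at $n=5$ and $n=20$, and hence in between.

There remains $n=21$. If $p=0$, the same choice works, since then $(10-n)Hy>0$. If $p,q\ge1$, then $pq\ge19$ and we take $\varepsilon=0.07$. The second bracket in \eqref{Phi} is then at least $0.066$, and the first is positive definite because $4\cdot0.0686\cdot460>121$. Finally, if $q=0$, take $\alpha=0$, $\beta=99/100$ and $\gamma=21/4$. Then
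$$
\Phi=20\sC^2+\tfrac{99}{10000}\sT^2+\tfrac{79}{100}-\big(65\sC+\tfrac{99}{80}\sT\big)y+\tfrac{425}8y^2 .
$$
Since $\sC\sT=1$, the discriminant in $y$ is $-25\sC^2-\frac{3663}{6400}\sT^2-7<0$.
\end{proof}

The bound $21$ is sharp, as the first part of the next lemma shows.

\begin{lemma}\label{high}
Assume \eqref{pq}, with $n\ge22$. There is a regular solution of $\cE[y]=0$ without zeros in $(0,\pi/2)$ in each of the following cases:
$$
\text{\rm(i)}\quad q=0;\qquad\qquad\text{\rm(ii)}\quad p-q\ge15+\sqrt{20(n-10)} .
$$
\end{lemma}

\begin{proof}
Let $u=\cos^2t$ and $y=\sin t\cos t/\xi(u)$, with $\xi$ smooth and positive on $[0,1]$. Then $y$ is regular and $\cE[y]=yF/\xi^2$, where
\begin{align*}
F={}&u(1-u)\big[(2\xi'+1)(4\xi'-n+2)-4\xi\xi''\big]\\
&+\xi\big[2(\xi'-1)((n-1)u-q)+(n-4-6\xi')(1-2u)-4\xi\big].
\end{align*}
By Theorem \ref{main}(ii), it is enough to make $F\ge0$ on $[0,1]$.

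(i) Take $\xi=1+2.3u-u^2+u^3$; all decimals are exact. Then $F=F_0+(n-22)F_1$, with
\begin{align*}
F_0={}&(0.2-3.02u+12u^2)+u^2(23.78-193u+420u^2)\\
&+u^4(79.2-168u+110u^2),\\
F_1={}&(1-2.7u+2u^2)+u^2(3.98-12.8u+14.4u^2)\\
&+u^4(10-10u+6u^2).
\end{align*}
Each of the six quadratics has negative discriminant, so $F>0$.

(ii) Put $k=p-q-15$ and $\xi=k/8+2u$. Then
\[
F=\Big(\frac k8+2u\Big)\Big(\frac k2+22u\Big)-5(n-10)u(1-u)\ge\frac{k^2-20(n-10)}{16}\ge0 .\qedhere
\]
\end{proof}

\begin{theorem}\label{spheres}
For every $n\ge3$, $n\ne4$, we have $1\le\mathcal N(n)<\infty$. If $5\le n\le21$, then $\mathcal N(n)=1$, and the conformal factor is a strictly monotone function of the distance to a point. If $n\ge22$, then $\mathcal N(n)\ge2$. Moreover $\mathcal N(n)\ge n/2-O(\sqrt n)$.
\end{theorem}

\begin{proof}
Existence is given by Theorem \ref{main}(i) and Lemma \ref{unique}. By Theorem \ref{reduction} and Lemma \ref{ell3}, every solution belongs to a family with $\ell\le2$. There are finitely many of these up to congruence, so Theorem \ref{main}(iii) gives $\mathcal N(n)<\infty$.

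Let $5\le n\le21$. Lemma \ref{low} excludes $\ell=2$. If $\ell=1$ and $y$ vanished at a point of $(0,\pi)$, we could apply that lemma between this point and the nearer pole, and conclude that $y\equiv0$. So, up to exchanging the poles, $y$ is the solution of Lemma \ref{unique}.

For $n\ge22$, Lemma \ref{high}(i) gives a solution on $\R P^n$. Its lift to $S^n$ is even, and hence differs from the monotone one. Lemma \ref{high}(ii) applies to $n/2-O(\sqrt n)$ values of $q$, and the corresponding solutions have non-congruent level sets.
\end{proof}

\begin{theorem}\label{cross}
A compact rank one symmetric space of dimension $n\ge3$, $n\ne4$, admits a proper biharmonic conformal map into some Riemannian $n$-manifold if and only if it is neither $\mathbb CP^5$ nor $\R P^n$ with $5\le n\le21$. Furthermore, for $5\le n\le21$ the sphere is the only complete $n$-manifold of constant curvature which admits one.
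\end{theorem}

\begin{proof}
The spheres, $\R P^3$ and $\R P^n$ for $n\ge22$ are covered by Theorem \ref{spheres}, Theorem \ref{main}(i) and Lemma \ref{high}(i). For $5\le n\le21$, each non-constant solution on $S^n$ has a single maximum point, so it is not invariant under any non-trivial free action. This excludes $\R P^n$ and, together with Theorem \ref{liouville}, proves the last assertion.

Consider the projective spaces over $\mathbb C$, $\mathbb H$ and $\mathbb O$, of dimension $n=dk$ with $d=2,4,8$ and $k\ge2$, and with curvature between $1$ and $4$. For the distance spheres about a point,
$$
H=(n-1)\cot t-(d-1)\tan t,\qquad a=n+3d-4,
$$
and $\varphi=\cos^2t-d/(n+d)$, with $\mu=2(n+d)$. Thus $2a-\mu=4(d-2)$, and Corollary \ref{spectral} gives existence for $d=4$ and $d=8$.

On $\mathbb CP^k$ we have $\mu=2a$. The function $u=\cos^2t$ is distributed with density $k(1-u)^{k-1}$, so the mean value of $\varphi^3$ is
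$$
\frac{2k(k-1)}{(k+1)^3(k+2)(k+3)}\ne0 .
$$
Corollary \ref{spectral} gives existence for all $k\ge3$ other than $k=5$. Finally, $2a$ is the first non-zero eigenvalue of the whole Laplacian of $\mathbb CP^5$. So no family has $\mu<2a$, and since $n=10$ there is no solution.
\end{proof}

\begin{remark}
We have not determined the exact value of $\mathcal N(n)$ for $n=3$ or for $n\ge22$.
\end{remark}

\end{document}
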